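# A short proof of local uniqueness and the Morse index formula for peak solutions of the nearly critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tian, Xie and Yang studied multi-peak solutions of $-\Delta u+Vu=u^{\frac{N+2}{N-2}-\varepsilon}$ in $\mathbb R^N$, $N\ge6$, that concentrate at non-degenerate critical points of $V$. They proved local uniqueness and non-degeneracy and computed the Morse index. We derive all three results from one compactness lemma and one integration-by-parts lemma. No refined asymptotics of the solutions or of eigenvalues are needed. The proof also covers $N=5$, which they left open.

## 1. Introduction

Let $N\ge5$, $p=\frac{N+2}{N-2}$, $q=p-\varepsilon$ and $\gamma=\frac{N-2}2$. We consider classical solutions of

$$-\Delta u+Vu=u^q,\qquad u>0\quad\text{in }\mathbb R^N. \tag{1}$$

The potential $V\in C^1(\mathbb R^N)$ is bounded and nonnegative. We fix distinct points $\xi_1^*,\dots,\xi_k^*$ near which $V$ is $C^2$, and assume

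$$V(\xi_i^*)>0,\qquad \nabla V(\xi_i^*)=0,\qquad \det\nabla^2V(\xi_i^*)\ne0 .$$

All limits are taken as $\varepsilon\to0^+$, possibly along a sequence, and we omit the index $\varepsilon$. Constants $c,C>0$ are independent of $\varepsilon$, and $f\asymp g$ means $cg\le f\le Cg$.

Let $U(y)=(N(N-2))^{\gamma/2}(1+|y|^2)^{-\gamma}$, so that $-\Delta U=U^p$, and put $U_{\mu,\xi}(x)=\mu^\gamma U(\mu(x-\xi))$. Fix $\sigma\in(0,\frac12)$. For parameters

$$\mu_i\asymp\varepsilon^{-1/2},\qquad \xi_i\to\xi_i^*\qquad(1\le i\le k), \tag{2}$$

define

$$\omega(x)=\sum_i\mu_i^\gamma\,(1+\mu_i^2|x-\xi_i|^2)^{-(\gamma+\sigma)/2},\qquad \|\phi\|_*=\sup_{\mathbb R^N}|\phi|/\omega .$$

A family of **$k$-peak solutions** is a family of solutions of (1) of the form

$$u=\sum_i\eta(\cdot-\xi_i)\,U_{\mu_i,\xi_i}+\phi,\qquad \|\phi\|_*=O(\varepsilon^{1/2}), \tag{3}$$

where $0\le\eta\le1$ and $\eta=1$ on a fixed ball about $0$. Cao, Liu and Luo [2] constructed such families for $N\ge5$, with the stronger bound $\|\phi\|_*=O(\varepsilon^{(1+\sigma)/2})$.

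Let $H$ be the completion of $C_c^\infty(\mathbb R^N)$ in the norm $\|\psi\|^2=\int(|\nabla\psi|^2+V\psi^2)$. The linearization at $u$ is

$$L_u=-\Delta+V-qu^{q-1}:H\to H^* .$$

The **Morse index** of $u$ is the largest dimension of a subspace of $H$ on which $\langle L_u\psi,\psi\rangle$ is negative definite. Since $u$ vanishes at infinity, the min–max principle shows that this is the number of negative eigenvalues of $L_u$.

**Theorem.** *Let $N\ge5$, and let $u$ and $v$ be families of $k$-peak solutions, each with its own parameters (2). For all sufficiently small $\varepsilon$:*

1. *$u=v$;*
2. *the Morse index of $u$ is $k+n$, where $n$ is the total number of negative eigenvalues of $\nabla^2V(\xi_1^*),\dots,\nabla^2V(\xi_k^*)$;*
3. *$L_u$ has trivial kernel in $H$.*

### Previous results

For $N\ge6$ these are Theorems 1.1–1.3 of Liu, Tian, Xie and Yang [1]. Their Remark 1.4 says that their eigenvalue estimates do not reach $N=5$. To our knowledge, theirs is the only previous proof. It has three stages.

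- Using the linear theory of [2], Green's representation and Pohozaev identities, it sharpens (3). The results are $\|\phi\|_*=O(\varepsilon^{1-\sigma/2})$, the bound $|\xi_i-\xi_i^*|=o(\varepsilon^{1/2})$, an expansion of $\mu_i$, and pointwise bounds on solutions, eigenfunctions and their gradients.
- It decomposes the normalized difference of two solutions and estimates each component.
- It analyses the first $k(N+2)$ eigenvalues and their eigenfunctions in three groups.

Later work treats related equations. The Pohozaev method gives uniqueness and non-degeneracy for the fractional version of (1) when $\frac12<s<1$ and $N\ge6s$ [3]. For a Hamiltonian system, [4] combines that method with a Schur complement computation of the small eigenvalues. Other routes to local uniqueness use degree counting [5] or a $C^2$ expansion of a reduced energy [6].

### What is new

To linearize $u-v$ around one bubble, one must first know that the centres of $u$ and $v$ agree to within $o(\mu_i^{-1})$. This is why sharp estimates are needed in [1]. We instead move $v$ onto $u$ by a flow that dilates and translates each peak, and subtract only afterwards. Two estimates on the derivative of the Pohozaev functional (Lemma 3) show that the flow is trivial. The same two estimates give the Morse index and non-degeneracy by a dimension count.

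This removes all three stages above, and no Lyapunov–Schmidt reduction is used in their place. The argument is the same for all $N\ge5$. Section 7, which is not needed for the Theorem, shows that even $\|\phi\|_*\to0$ suffices in (3).

Several ingredients are classical. Local Pohozaev identities were used for uniqueness in [7, 8]. Cut-off derivatives of the solution serve as test functions for the Morse index in [9, 10, 1]. Fixing bubble parameters by orthogonality conditions, and coercivity under such conditions, are standard; see [11].

### The one quoted result

Apart from textbook tools, we use only the non-degeneracy of the standard bubble, which [1] also uses. On $D^{1,2}(\mathbb R^N)$ put

$$Q(f,g)=\int(\nabla f\cdot\nabla g-pU^{p-1}fg),\qquad \Psi_0=\gamma U+y\cdot\nabla U,\qquad \Psi_j=\partial_jU\quad(1\le j\le N).$$

**Fact** (Rey [11], Bianchi–Egnell [12]). *If $f\in D^{1,2}(\mathbb R^N)$ and $\int U^pf=0$, then $Q(f,f)\ge0$. Equality holds only for $f\in\operatorname{span}\{\Psi_0,\dots,\Psi_N\}$.*

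Note also that $Q(U,f)=(1-p)\int U^pf$, by the equation for $U$.

## 2. Concentrating families

Fix $\rho>0$ so small that the balls $\Omega_i=B_{2\rho}(\xi_i^*)$ have disjoint closures on which $V$ is $C^2$. Put

$$\Omega=\bigcup_i\Omega_i,\qquad A=\Omega\setminus\bigcup_i\overline{B_\rho(\xi_i^*)} .$$

By Sobolev's inequality, $\|\psi\|_{H^1(\Omega)}\le C\|\psi\|$. Given parameters (2), let

$$R_iz(y)=\mu_i^{-\gamma}z(\xi_i+y/\mu_i).$$

This rescaling preserves the Dirichlet integral.

We say that a family of positive functions $z\in C^2(\mathbb R^N)$, not necessarily solutions, **concentrates** with parameters (2) if the following hold for each $i$:

- **(C1)** $z\le C\omega$, and $R_iz\to U$ locally uniformly;
- **(C2)** $m_i(z):=\int_{\Omega_i}z^2\asymp\varepsilon$, and $\varepsilon^{-1/2}z\to0$ in $C^2_{\rm loc}(\mathbb R^N\setminus\{\xi_1^*,\dots,\xi_k^*\})$.

Condition (C1) gives $\|z\|_{L^{p+1}}\le C$. Convex combinations of two families that concentrate with the same parameters also concentrate with those parameters.

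**Lemma 1.** *A family $u$ of $k$-peak solutions concentrates, and $u\in H$ for small $\varepsilon$.*

*Proof.* Condition (C1) is immediate from (3).

We have $\omega\le\sum_i\mu_i^{-\sigma}|x-\xi_i|^{-\gamma-\sigma}$ and $2(\gamma+\sigma)<N$. Hence $\phi=o(\varepsilon^{1/2})$, both in $L^2(\Omega)$ and uniformly away from the points $\xi_i^*$. Since $N\ge5$, we have $U\in L^2$, and $U_{\mu_i,\xi_i}=O(\varepsilon^{\gamma/2})=o(\varepsilon^{1/2})$ away from $\xi_i^*$. Thus $m_i(u)=\mu_i^{-2}\int U^2+o(\varepsilon)$, and $\varepsilon^{-1/2}u\to0$ uniformly away from the $\xi_i^*$. Interior elliptic estimates for (1) upgrade this to $C^2_{\rm loc}$ convergence. This proves (C2).

Finally, $u\in L^{q+1}\cap L^{p+1}$ for small $\varepsilon$, by (C1). For $\zeta\in C_c^\infty$, testing (1) with $\zeta^2u$ gives

$$\|\zeta u\|^2=\int\zeta^2u^{q+1}+\int|\nabla\zeta|^2u^2\le\int u^{q+1}+\|\nabla\zeta\|_{L^N}^2\|u\|_{L^{p+1}}^2 .$$

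The right side does not change when the cut-off $\zeta$ is dilated. Weak compactness gives $u\in H$. ∎

## 3. The compactness lemma

Define

$$\ell(f)=\Big(\int_{|y|<1}\Psi_jf\Big)_{0\le j\le N}\in\mathbb R^{N+1}.$$

By parity, the matrix with columns $\ell(\Psi_0),\dots,\ell(\Psi_N)$ is diagonal with positive diagonal entries. In particular it is invertible.

**Lemma 2.** *Let $u$ and $z$ concentrate with the same parameters. Put*

$$a=q\int_0^1\big(u+r(z-u)\big)^{q-1}dr,\qquad L=-\Delta+V-a,$$

*and $E=\{\psi\in H:\ell(R_i\psi)=0\text{ for all }i\}$. For small $\varepsilon$:*

*(a) $\|\psi\|\le C\|L\psi\|_{H^*}$ for all $\psi\in E$.*

*(b) There are subspaces $E_\pm\subset H$, with $\dim E_-=k$ and $\operatorname{codim}E_+\le k(N+2)$, such that $\pm\langle L\psi,\psi\rangle\ge c\|\psi\|^2$ on $E_\pm$.*

*Proof.* We have $\gamma(q-1)=2-\gamma\varepsilon$ and $\mu_i^\varepsilon\to1$. So (C1) gives

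$$\mu_i^{-2}a(\xi_i+y/\mu_i)\to pU^{p-1}(y)\quad\text{locally uniformly}, \tag{4}$$

while $\mu_i^{-2}V\to0$ uniformly. Since $(\gamma+\sigma)(q-1)\to2+2\sigma/\gamma$, (C1) also gives $a\le C\sum_i\mu_i^2(1+\mu_i|x-\xi_i|)^{-2-\sigma/\gamma}$. Hence, for $K\ge1$,

$$\|a\|_{L^{N/2}(\mathbb R^N\setminus\bigcup_iB_{K/\mu_i}(\xi_i))}\le CK^{-\sigma/\gamma}. \tag{5}$$

Since $Q(U,U)<0$, there is $\varphi\in C_c^\infty$ with $Q(\varphi,\varphi)<0$. The functions $\varphi_i=R_i^{-1}\varphi$ have disjoint supports and are bounded in $H$. By (4), $\langle L\varphi_i,\varphi_i\rangle\to Q(\varphi,\varphi)$. So their span can be taken as $E_-$.

Put $E_+=\{\psi\in E:\int U^pR_i\psi=0\text{ for all }i\}$. Suppose that (a) fails, or that the estimate on $E_+$ fails. Then along a sequence $\varepsilon\to0$ there are $\psi\in E$ with

$$\|\psi\|=1,\qquad \limsup\,\langle L\psi,\psi\rangle\le0,$$

and either $L\psi\to0$ in $H^*$ or $\psi\in E_+$. Pass to a subsequence such that $R_i\psi\rightharpoonup f_i$ in $D^{1,2}$ for each $i$. Then $\ell(f_i)=0$.

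Moreover $\int U^pf_i=0$. This is clear if $\psi\in E_+$. If $L\psi\to0$, testing with $R_i^{-1}g$ and using (4) gives $Q(f_i,g)=0$ for every $g\in C_c^\infty$. By density, $Q(f_i,U)=0$, which is the claim.

Rellich's theorem, (4) and (5) give $\int a\psi^2\to\sum_ip\int U^{p-1}f_i^2$. Weak lower semicontinuity on the disjoint balls $B_{K/\mu_i}(\xi_i)$, followed by $K\to\infty$, gives $\sum_i\int|\nabla f_i|^2\le1$. Therefore

$$\sum_iQ(f_i,f_i)\le1-\sum_ip\int U^{p-1}f_i^2=\lim\,\langle L\psi,\psi\rangle\le0 .$$

By the Fact, each $f_i$ is a combination of the $\Psi_j$. Since $\ell(f_i)=0$, each $f_i$ vanishes. The last display then says $1\le0$, a contradiction. ∎

## 4. The Pohozaev functional

Fix $\chi_i\in C_c^\infty(\Omega_i)$ with $\chi_i=1$ on $B_\rho(\xi_i^*)$. Let $\Theta=(\mathbb R\times\mathbb R^N)^k$. For $\theta\in\Theta$, with components $\theta_i=(s_i,\tau_i)$, define

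$$X_\theta(x)=\sum_i\chi_i(x)\big(s_i(x-\xi_i^*)+\tau_i\big),\qquad h_\theta=\frac{\operatorname{div}X_\theta}{p+1},\qquad D_\theta z=X_\theta\cdot\nabla z+h_\theta z .$$

Near $\xi_i^*$, the operator $D_\theta$ generates a dilation and a translation. For positive $z\in C^2$, put

$$F(z)=-\Delta z+Vz-z^q,\qquad P_\theta(z)=\int F(z)\,D_\theta z .$$

Thus $P_\theta$ vanishes on solutions of (1).

We integrate by parts. Writing $X=X_\theta$, we get

$$\int\nabla z\cdot\nabla D_\theta z=\int\sum_{j,l}\Big(\partial_jX_l-\frac{\delta_{jl}}N\operatorname{div}X\Big)\partial_jz\,\partial_lz-\frac12\int(\Delta h_\theta)z^2=:G_\theta(z,z).$$

The coefficients of the symmetric bilinear form $G_\theta$ vanish outside $A$, because $\partial_jX_l=s_i\delta_{jl}$ on $B_\rho(\xi_i^*)$. Next, for $f\in C^1(\Omega)$ and $\alpha\ge2$,

$$\alpha\int fz^{\alpha-1}D_\theta z=-\int\Big[X\cdot\nabla f+\Big(1-\frac\alpha{p+1}\Big)f\operatorname{div}X\Big]z^\alpha . \tag{6}$$

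The factor $1-\frac{\alpha}{p+1}$ equals $\frac2N$ for $\alpha=2$, and $\frac\varepsilon{p+1}$ for $\alpha=q+1$. Therefore

$$P_\theta(z)=G_\theta(z,z)-\frac12\int W_\theta z^2+\frac\varepsilon{q+1}\int h_\theta|z|^{q+1},$$

where

$$W_\theta=X_\theta\cdot\nabla V+\tfrac2NV\operatorname{div}X_\theta\in C^1_c(\Omega).$$

This formula extends $P_\theta$ to a $C^1$ functional on $H^1(\Omega)$, with derivative

$$P_\theta'(z)[\psi]=2G_\theta(z,\psi)-\int W_\theta z\psi+\varepsilon\int h_\theta z^q\psi\qquad(z>0). \tag{7}$$

Differentiating the definition of $P_\theta$ instead gives, for positive $z\in C^2$ and $\psi\in C_c^\infty(\mathbb R^N)$,

$$P_\theta'(z)[\psi]=\int\big(-\Delta\psi+V\psi-qz^{q-1}\psi\big)D_\theta z+\int F(z)\,D_\theta\psi . \tag{8}$$

Define the invertible symmetric $(N+1)\times(N+1)$ matrices

$$M_i=\begin{pmatrix}2V(\xi_i^*)&0\\0&\frac12\nabla^2V(\xi_i^*)\end{pmatrix}.$$

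**Lemma 3.** *If $z$ concentrates, then, uniformly in $\theta,\theta'\in\Theta$ and $\psi\in H^1(\Omega)$,*

$$|P_\theta'(z)[\psi]|\le o(\varepsilon^{1/2})\,|\theta|\,\|\psi\|_{H^1(\Omega)}, \tag{9}$$

$$P_\theta'(z)[D_{\theta'}z]=\sum_im_i(z)\,M_i\theta_i\cdot\theta_i'+o(\varepsilon)\,|\theta||\theta'| . \tag{10}$$

*Proof.* By linearity in $\theta$ and in $\theta'$, it suffices to treat fixed $\theta,\theta'$.

By (7) and the Hölder and Sobolev inequalities,

$$|P_\theta'(z)[\psi]|\le C\Big(\|z\|_{H^1(A)}+\|z\|_{L^{2N/(N+2)}(\Omega)}+\varepsilon\Big)\|\psi\|_{H^1(\Omega)} .$$

The first norm is $o(\varepsilon^{1/2})$ by (C2). For the second, fix a small $r>0$. By Hölder's inequality, the ball $B_r(\xi_i^*)$ contributes at most $Cr\,m_i(z)^{1/2}\le Cr\varepsilon^{1/2}$. The rest of $\Omega$ contributes $o(\varepsilon^{1/2})$ by (C2). Since $r$ is arbitrary, (9) follows.

Now put $\psi=D_{\theta'}z$ in (7). The first term is $O(\|z\|_{C^2(\overline A)}^2)=o(\varepsilon)$. By (6), the third term equals

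$$-\frac\varepsilon{q+1}\int\big(X_{\theta'}\cdot\nabla h_\theta+\varepsilon h_\theta h_{\theta'}\big)z^{q+1}.$$

This is $o(\varepsilon)$, because $\nabla h_\theta$ vanishes outside $A$ and $\int_\Omega z^{q+1}\le C$. By (6) again, the second term equals $\int gz^2$, where

$$g=\tfrac12X_{\theta'}\cdot\nabla W_\theta+\tfrac1NW_\theta\operatorname{div}X_{\theta'}\in C_c(\Omega).$$

By (C2), $\int gz^2=\sum_im_i(z)g(\xi_i^*)+o(\varepsilon)$. Since $\nabla V(\xi_i^*)=0$, we have

$$W_\theta(\xi_i^*)=2s_iV(\xi_i^*),\qquad \nabla W_\theta(\xi_i^*)=\nabla^2V(\xi_i^*)\tau_i .$$

Hence $g(\xi_i^*)=M_i\theta_i\cdot\theta_i'$, which proves (10). ∎

## 5. Morse index and non-degeneracy

Apply Lemma 2 with $z=u$, so that $L=L_u$. We have $D_\theta u\in C_c^1\subset H$. Since $F(u)=0$, identity (8) and density give

$$\langle LD_\theta u,\psi\rangle=P_\theta'(u)[\psi]\qquad(\psi\in H).$$

Let $\Theta_+$ and $\Theta_-$ be the products over $i$ of the positive and negative spectral subspaces of $M_i$. Then $\dim\Theta_-=n$ and $\dim\Theta_+=k(N+1)-n$.

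For $(\psi,\theta)\in E_\pm\times\Theta_\pm$, put $f=\psi+\varepsilon^{-1/2}D_\theta u$. Lemma 2(b), (9) and (10) give

$$\pm\langle Lf,f\rangle\ge c\|\psi\|^2-o(1)\|\psi\||\theta|+c|\theta|^2 .$$

For small $\varepsilon$, the right side is positive unless $(\psi,\theta)=0$. So, for each sign, the map $(\psi,\theta)\mapsto f$ is injective, and $\pm L$ is positive definite on its image $H_\pm$. Injectivity gives

$$\dim H_-=k+n,\qquad \operatorname{codim}H_+\le k(N+2)-\big(k(N+1)-n\big)=k+n .$$

A subspace on which $\langle Lf,f\rangle\le0$ meets $H_+$ only in $0$, so its dimension is at most $k+n$. Since $H_-$ attains this bound, the Morse index is $k+n$. The same bound applies to $H_-\oplus\ker L$, so $\ker L=\{0\}$. This proves parts 2 and 3 of the Theorem. ∎

## 6. Uniqueness

Let $u$ have parameters $(\mu_i,\xi_i)$ and rescalings $R_i$. Let $v$ have parameters $(\tilde\mu_i,\tilde\xi_i)$ and rescalings $\tilde R_i$. We use only that $u$ and $v$ are concentrating solutions in $H$.

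**Step 1: adjust the parameters of $v$.** We may assume that

$$\ell(\tilde R_iv)=\ell(R_iu)\qquad\text{for all }i. \tag{11}$$

To see this, consider the continuous maps

$$(\lambda,b)\mapsto\ell\big(\lambda^\gamma(\tilde R_iv)(b+\lambda\,\cdot)-R_iu\big)$$

near $(1,0)\in\mathbb R\times\mathbb R^N$. By (C1), they converge uniformly to $\ell(\lambda^\gamma U(b+\lambda\,\cdot)-U)$. This limit vanishes at $(1,0)$, where its Jacobian is the invertible matrix with columns $\ell(\Psi_j)$. By stability of the Brouwer degree, the maps have zeros $(\lambda,b)\to(1,0)$.

Replace $(\tilde\mu_i,\tilde\xi_i)$ by $(\tilde\mu_i/\lambda,\ \tilde\xi_i+b/\tilde\mu_i)$. Then $v$ concentrates with the new parameters, and (11) holds.

**Step 2: move $v$ onto $u$.** Define $\theta\in\Theta$ by

$$s_i=\log\frac{\mu_i}{\tilde\mu_i},\qquad \tau_i=\frac{\tilde\xi_i-\xi_i^*-e^{s_i}(\xi_i-\xi_i^*)}{\int_0^1e^{s_ir}\,dr}.$$

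By (2), $s_i$ is bounded and $\tau_i\to0$. Let $\Phi_t$ be the flow of $X_\theta$. For $|t|\le1$, trajectories that start in a sufficiently small fixed ball about $\xi_i^*$ stay in $B_\rho(\xi_i^*)$. On that small ball,

$$\Phi_t(x)=\xi_i^*+e^{s_it}(x-\xi_i^*)+\tau_i\int_0^te^{s_ir}\,dr . \tag{12}$$

In particular $\Phi_1(\xi_i)=\tilde\xi_i$. For a function $f$, write

$$f_t=(\det\nabla\Phi_t)^{1/(p+1)}\,f\circ\Phi_t .$$

This is a group action with generator $D_\theta$, so $\partial_tf_t=D_\theta f_t$.

For any choice of $t=t(\varepsilon)\in[0,1]$, the family $v_t$ concentrates with parameters $(e^{s_it}\tilde\mu_i,\ \Phi_{-t}(\tilde\xi_i))$. Indeed:

- By (12), its $i$-th rescaling equals $\tilde R_iv$ on any fixed ball, for small $\varepsilon$.
- The derivatives of $\Phi_{\pm t}$ of each order are uniformly bounded. So $|\Phi_t(x)-\tilde\xi_i|\asymp|x-\Phi_{-t}(\tilde\xi_i)|$, which gives the bound in (C1).
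- We have $\Phi_t(\Omega_i)=\Omega_i$ and $\Phi_t(\xi_i^*)\to\xi_i^*$. So (C2) follows by a change of variables and the chain rule.

In particular, $v_1$ has the same parameters as $u$. Put $w=v_1-u$. Then $w\in H$, since $v_1-v\in C_c^2$, and $w\in E$ by (11). The families $u+tw$ also concentrate for any $t=t(\varepsilon)\in[0,1]$. As $t(\varepsilon)$ is arbitrary, Lemma 3 holds for $z=v_t$ and for $z=u+tw$ uniformly in $t\in[0,1]$.

**Step 3: estimate $w$.** Let $\psi\in C_c^\infty(\mathbb R^N)$. Differentiate

$$\int F(v_t)\psi_t=\int\big(\nabla v_t\cdot\nabla\psi_t+Vv_t\psi_t-v_t^q\psi_t\big)$$

with respect to $t$. By (8), the derivative is $P_\theta'(v_t)[\psi_t]$. We have $F(v)=0$ and $\|\psi_t\|_{H^1(\Omega)}\le C\|\psi_1\|$. So (9) gives

$$\Big|\int F(v_1)\psi_1\Big|=\Big|\int_0^1P_\theta'(v_t)[\psi_t]\,dt\Big|\le o(\varepsilon^{1/2})\,|\theta|\,\|\psi_1\| .$$

Here $\psi_1$ ranges over all of $C_c^\infty$. Also $F(v_1)=F(v_1)-F(u)=Lw$, where $L$ is the operator of Lemma 2 with $z=v_1$. Lemma 2(a) now yields

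$$\|w\|\le o(\varepsilon^{1/2})\,|\theta| . \tag{13}$$

**Step 4: the flow is trivial.** Define $\theta'\in\Theta$ by $\theta_i'=M_i^{-1}\theta_i$. Both $u$ and $v$ are solutions, so $P_{\theta'}(u)=P_{\theta'}(v)=0$. We compute $P_{\theta'}(v_1)$ in two ways. Along the flow from $v$, (10) gives

$$P_{\theta'}(v_1)=\int_0^1P_{\theta'}'(v_t)[D_\theta v_t]\,dt=\sum_i|\theta_i|^2\int_0^1m_i(v_t)\,dt+o(\varepsilon)|\theta|^2\ \ge\ c\,\varepsilon|\theta|^2 .$$

Along the segment from $u$, (9) and (13) give

$$P_{\theta'}(v_1)=\int_0^1P_{\theta'}'(u+tw)[w]\,dt\ \le\ o(\varepsilon)\,|\theta|^2 .$$

Hence $\theta=0$ for small $\varepsilon$. Then $v_1=v$, and $w=0$ by (13). So $u=v$, and the Theorem is proved. ∎

## 7. A complement: no rate is needed in (3)

**Proposition.** *The Theorem remains true if (3) only requires $\|\phi\|_*\to0$.*

*Proof.* The rate was used only to obtain (C2) in Lemma 1. We derive (C2) from (C1) and the equation. Put

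$$\omega_\beta=\sum_i\mu_i^\gamma(1+\mu_i^2|x-\xi_i|^2)^{-\beta/2}.$$

For $0<\beta<N-2$, direct differentiation gives

$$-\Delta(1+|y|^2)^{-\beta/2}\ge\beta(N-2-\beta)(1+|y|^2)^{-(\beta+2)/2}.$$

Suppose that $u\le C\omega_\beta$ with $\beta>\gamma$, and let $0<\beta'<\min\{p\beta-2,\,N-2\}$. For small $\varepsilon$ we then have $-\Delta u\le u^q\le-C\Delta\omega_{\beta'}$. Both $u$ and $\omega_{\beta'}$ vanish at infinity, so the maximum principle gives $u\le C\omega_{\beta'}$.

Start from $\beta=\gamma+\sigma$. Since $(p\beta-2)-\gamma=p(\beta-\gamma)$ and $N-2>N/2$, finitely many steps give $u\le C\omega_\beta$ for some $\beta>N/2$. Then $\int u^2\le C\varepsilon$, and $u=O(\varepsilon^{(\beta-\gamma)/2})=o(\varepsilon^{1/2})$ away from the $\xi_i^*$. The bound $m_i(u)\ge c\varepsilon$ follows from $R_iu\to U$. Interior estimates complete the proof of (C2), as in Lemma 1. ∎
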